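\documentclass[prd,onecolumn,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}

\begin{document}

\title{Causality, universality classes and microscopic structure of charged AdS black holes in the $Q^2$-$\Psi$ phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At fixed cosmological constant, the Reissner-Nordstr\"om anti-de Sitter (AdS) black hole behaves like a Van der Waals fluid in the plane of the squared charge $Q^2$ and its conjugate $\Psi$. In this paper we extend this description from Maxwell theory to an arbitrary causal nonlinear electrodynamics in four dimensions. We show that causality guarantees the sign of the $Q^2$-$\Psi$ response on stable black holes, and that it forces a first order transition at every charge $0<Q<l/6$, where $l$ is the AdS radius. One inequality on the constitutive law decides whether the phase diagram is of Van der Waals type. When it holds, the Maxwell critical values become sharp bounds, $Q_c\ge l/6$ and $T_c\le\sqrt{2/3}/(\pi l)$. We then classify the stable critical points. Their exponents are $(\alpha,\beta,\gamma,\delta)=(1-1/k,\,1/2k,\,1,\,2k+1)$ for a positive integer $k$, and every $k$ occurs in an explicit causal theory. Causality also allows any number of coexisting phases. Finally, the Ruppeiner curvature is finite and positive at every stable critical point, but its gap between small and large black holes can have either sign.
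\end{abstract}

\maketitle

\section{Introduction}

Since the work of Bekenstein and Hawking \cite{BH}, black holes have been treated as thermodynamic systems, and in anti-de Sitter (AdS) space they have a nontrivial phase structure \cite{HP}. Charged AdS black holes undergo a small-large transition that ends at a critical point \cite{CEJM}. With the cosmological constant regarded as a pressure, this transition has the exponents of the Van der Waals fluid \cite{KM}.

Dehyadegari, Sheykhi and Montakhab \cite{DSM} obtained the same analogy at fixed cosmological constant by using $Q^2$ and its conjugate $\Psi$. For the Reissner-Nordstr\"om (RN) AdS solution they found that the Maxwell construction leaves only isotherms of negative slope. The critical point lies at $Q_c=l/6$, $T_c=\sqrt{2/3}/(\pi l)$, with exponents $(0,1/2,1,3)$, and the transition line extends to $1.22\,T_c$. They also found that the Ruppeiner curvature is larger in the small phase than in the large one, by a gap that grows along this line, and they attributed the transition to repulsion among the constituents.

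Later work has mostly treated one solution at a time. The RN-AdS transition line is known exactly \cite{SS}, and its thermodynamic curvature has been studied analytically \cite{Xu}. Exact coexistence data also exist in higher dimensions \cite{CF} and with rotation \cite{LLT}. Born-Infeld black holes show further transitions \cite{GMK,DS}. The most general statement in the $Q^2$-$\Psi$ plane is that of Ref.~\cite{DMSM}, where the Van der Waals exponents were derived without specifying the metric. That derivation assumes that a critical point exists and that two Taylor coefficients of the equation of state are nonzero. Other exponents are known in Lovelock gravity \cite{DKKM}. Points with many coexisting phases were found in Ref.~\cite{TWM}, using nonlinear Lagrangians that depend on $F_{\mu\nu}F^{\mu\nu}$ alone, but such Lagrangians are acausal \cite{SPL}.

Causality has meanwhile been turned into simple inequalities on nonlinear electrodynamics \cite{SPL,RT1}. For asymptotically flat black holes, these give convexity and monotonicity properties of the electromagnetic energy, the extremal mass and the entropy \cite{AMNY,RT2}. The recent preprint \cite{Hidden} concerns thermodynamic reconstruction of the electrodynamics under causality. We have not been able to consult its text, so we cannot exclude some overlap with it.

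In the present work we apply the causality inequalities in the $Q^2$-$\Psi$ plane and treat all causal theories at once. We prove that the transition exists, characterize the theories with a Van der Waals phase diagram, and show that RN-AdS is extremal among them. Of the two coefficients assumed nonzero in Ref.~\cite{DMSM}, one never vanishes, while the other can vanish together with arbitrarily many higher ones. This gives the complete list of universality classes. The results of Ref.~\cite{DSM} are recovered as the linear case.

The paper is organized as follows. Section II sets up the thermodynamics and relates the response function to causality. Section III treats the phase transition, the bounds on the critical point and the critical exponents. Section IV is devoted to the Ruppeiner geometry, and section V contains concluding remarks.

\section{Thermodynamics of charged AdS black holes with a causal source}

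We consider the action
\begin{equation}
I=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[\mathcal R-2\Lambda+4L(X,Y)\big],\qquad \Lambda=-\frac3{l^2},
\end{equation}
where $X=-\frac14F_{\mu\nu}F^{\mu\nu}$, $Y=-\frac14F_{\mu\nu}\tilde F^{\mu\nu}$, and $L$ is even in $Y$. Maxwell theory is $L=X$. For a purely electric field $E$ we have $L=L_0(E^2/2)$. The displacement is $D=EL_0'$, the energy function is $H(D)=DE-L_0$, and $E=H'(D)$. We assume that $H$ is defined for all $D\ge0$ with $H''>0$, that it is a smooth function of $D^2$ with $H=D^2/2+O(D^4)$, and that it is real analytic for $D>0$. Define
\begin{equation}
\sigma(D)=\frac{D}{E}\frac{dE}{dD}=\frac{L_0'}{L_0'+E^2L_0''}.
\end{equation}
This is the squared speed of a light wave that travels across the background field and is polarized along it.

We use two published facts.

(i) A causal Lagrangian obeys $\partial_XL>0$ and $\partial_X^2L\ge0$ \cite{SPL}.

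(ii) If $L_0$ has a weak field limit and obeys $L_0'\ge1$ and $L_0''\ge0$, then there is a unique duality invariant Lagrangian that reduces to $L_0$ at zero magnetic field, and it is causal on all backgrounds in its domain \cite{RT1}.

The first fact gives
\begin{equation}
0<\sigma\le1. \label{causal}
\end{equation}
Conversely, Eq.~(\ref{causal}) makes $L_0'=D/E$ nondecreasing from the value $1$, so the second fact applies. Thus Eq.~(\ref{causal}) characterizes the functions $H$ that come from causal theories, and we call such an $H$ causal. Since $E$ increases and $E/D$ does not, a causal $H$ satisfies
\begin{equation}
E\le D,\qquad \tfrac12DE\le H<DE,\qquad H\le\tfrac12D^2 . \label{ineq}
\end{equation}

The static spherical solution of charge $Q>0$ has $D=Q/\rho^2$ and line element $-fdt^2+d\rho^2/f+\rho^2d\Omega^2$, with
\begin{equation}
f=1-\frac{2M}{\rho}+\frac{\rho^2}{l^2}+\frac{2U(\rho)}{\rho},\qquad U(\rho)=\int_\rho^\infty u^2H(Q/u^2)\,du
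\end{equation}
(see e.g. Ref.~\cite{RT2} for $\Lambda=0$). We write $r$ for the horizon radius, $q=Q^2$ and $\lambda=3/l^2$. Outside integrals, $D$, $E$, $H$ and $\sigma$ are evaluated at the horizon. Then
\begin{equation}
M=\frac r2+\frac{r^3}{2l^2}+U(r),\qquad S=\pi r^2,\qquad 4\pi T=\frac1r+\lambda r-2rH . \label{MT}
\end{equation}
At fixed $l$ the first law reads
\begin{equation}
dM=TdS+\Psi\,dq,\qquad \Psi=\frac{\Phi}{2Q},\qquad \Phi=\int_r^\infty E\,d\rho .
\end{equation}
In Maxwell theory $\Psi=1/(2r)$, as in Ref.~\cite{DSM}. Using $\partial_qD=D/(2q)$, one finds
\begin{equation}
M_{Sq}=T_q=-\frac{rDE}{4\pi q}<0,\qquad M_{qq}=-\frac{rE}{4Q^3}\,\mu,\qquad \mu\equiv\frac1{rE}\int_r^\infty(1-\sigma)E\,d\rho , \label{second}
\end{equation}
where subscripts denote derivatives of $M(S,q)$ and $T(S,q)$. Since $\rho\,dE/d\rho=-2\sigma E$, integration by parts gives $\Phi=(1+2\mu)rE$.

The response function is determined by
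\begin{equation}
\Big(\frac{\partial\Psi}{\partial q}\Big)_T=M_{qq}-\frac{M_{Sq}^2}{M_{SS}}=\frac{\Delta}{M_{SS}},\qquad \Delta=M_{SS}M_{qq}-M_{Sq}^2 . \label{resp}
\end{equation}
If $\mu\ge0$, it is negative whenever the heat capacity $T/M_{SS}$ is positive. Suppose instead that $\mu<0$ for some $r$ and $Q$, and let $l\to0$. Then $T$ and $M_{SS}$ tend to $+\infty$ while $M_{Sq}$ and $M_{qq}>0$ stay fixed, so the response becomes positive.

The equilibrium state at given $T$ and $Q$ is defined by
\begin{equation}
G(T,q)=\min_{r\ge0}F(r),\qquad F(r)=M(r,Q)-\pi Tr^2 .
\end{equation}
The stationary points of $F$ are the black holes of temperature $T$. If $U(0)$ is finite, the horizonless state $r=0$ is included in the competition. (It is left out in Refs.~\cite{GMK,DS}, and the free energy can then jump.) If $E$ is unbounded, then $r^2H\to\infty$ and $F'\to-\infty$ as $r\to0$, so this state is never the minimizer. For causal $H$, each $F(r)$ is concave in $q$, and hence so is $G$. We have shown the following.

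\begin{result}
The response $(\partial Q^2/\partial\Psi)_T$ is negative on all black holes of positive heat capacity, for all $l$, if and only if $\mu\ge0$ for all $r$ and $Q$. This holds in every causal theory. In such a theory $\Psi$ never increases with $Q^2$ along an equilibrium isotherm, including across transitions.
\end{result}

The condition $\mu\ge0$ says that the $E$-weighted average of the squared light speed outside the horizon is at most one. The power $2$ cannot be lowered. Indeed, the conjugate of $Q^s$ is $(2/s)Q^{2-s}\Psi$. On a large black hole branch $\Psi$ is smooth and positive at $q=0$, so for $0<s<2$ this conjugate increases at small $Q$. From now on $H$ is causal.

\section{Phase transition and critical exponents}

We first show that a transition always occurs. By Eq.~(\ref{ineq}), $0<4DE-2H\le3D^2$, so
\begin{equation}
4\pi\frac{\partial T}{\partial r}=-\frac1{r^2}+\lambda+4DE-2H\le-\frac1{r^2}+\lambda+\frac{3Q^2}{r^4}. \label{Tr}
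\end{equation}
The right side is the RN-AdS expression. For $Q<l/6$ it is negative on an open interval $J_Q\subset(0,l/\sqrt3)$. No minimizer of $F$ lies in $J_Q$.

Let $T_0=\sqrt{1-2Q/l}/(\pi l)$, the RN-AdS transition temperature \cite{SS}. At $T=T_0$ the RN-AdS free energy is
\begin{equation}
F_{\rm RN}(r)=\pi T_0lQ+\frac1{2r}\Big(\frac{r^2}{l}-\pi T_0lr+Q\Big)^2 .
\end{equation}
It has two global minima $r_1<r_2$ with a maximum between them. By Rolle's theorem both ends of $J_Q$ lie between $r_1$ and $r_2$. The difference $F-F_{\rm RN}$ is nondecreasing in $r$, because its derivative is $r^2(D^2/2-H)$. For $T<T_0$ and $r>r_1$ it follows that
\[
F(r)-F(r_1)\ge\pi(T_0-T)(r^2-r_1^2)>0 .
\]
Thus for $T<T_0$ every minimizer lies to the left of $J_Q$.

At $T=1/(\pi l)$ we have $F=\frac r2(1-r/l)^2+U(r)$, with $U$ strictly decreasing. Hence $F(r)>F(l)$ for all $r<l$, and raising $T$ strengthens this inequality. For $r\ge l$, Eq.~(\ref{Tr}) gives $\partial_rT>0$. So for $T\ge1/(\pi l)$ the minimizer is unique and lies to the right of $J_Q$. A limit of minimizers is a minimizer. Therefore, at the highest temperature with a minimizer to the left of $J_Q$, there is also one to the right.

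\begin{result}
In every causal theory and for every $0<Q<l/6$, there is a first order transition at which the equilibrium radius jumps across $J_Q$. Its temperature obeys
\begin{equation}
\frac1{\pi l}\sqrt{1-\frac{2Q}{l}}\le T_*(Q)<\frac1{\pi l}. \label{window}
\end{equation}
The lower bound is attained by Maxwell theory. There is no transition at any charge for $T\ge1/(\pi l)$. If $E$ is unbounded, both phases are black holes.
\end{result}

To find the whole phase diagram, we introduce
\begin{equation}
y=\frac{\sqrt Q}{r},\qquad h(y)=2H(y^2),\qquad h'=4yE,\qquad h''=4E(1+2\sigma).
\end{equation}
Condition (\ref{causal}) becomes $h'<yh''\le3h'$, and Maxwell theory is $h=y^4$. The equation of state (\ref{MT}) takes the form
\begin{equation}
h(y)=\Pi(y),\qquad \Pi(y)=\frac{y^2}{Q}-\frac{4\pi T}{\sqrt Q}\,y+\lambda . \label{parab}
\end{equation}
The theory enters only through the curve $h$, and the parameters $(Q,T,l)$ only through the parabola $\Pi$. Black holes are the intersections of the two. At a critical point $\partial_rT=\partial_r^2T=0$, so $\Pi$ is the second order Taylor polynomial of $h$ at some $y_c$. Define
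\begin{equation}
m_0=h'',\qquad m_1=yh''-h',\qquad m_2=y^2h''-2yh'+2h .
\end{equation}
These vanish at $y=0$ and satisfy $m_i'=y^ih'''$. Comparing coefficients, the critical points are given by
\begin{equation}
Q_c=\frac2{m_0},\qquad 4\pi T_c=m_1\sqrt{Q_c},\qquad \frac6{l^2}=m_2\qquad\text{at }y=y_c. \label{crit}
\end{equation}

The phase structure is controlled by the inequality
\begin{equation}
h'''=8\sqrt D\,\Big(3\frac{dE}{dD}+2D\frac{d^2E}{dD^2}\Big)\ge0 . \label{vdw}
\end{equation}
Note that $h'''=24y+O(y^5)$, so by analyticity its zeros are isolated. If Eq.~(\ref{vdw}) holds everywhere, then $h''$ is strictly increasing, and Eq.~(\ref{parab}) has at most three solutions by Rolle's theorem. If it fails, let $y_0$ be the first point where $h'''$ changes sign. All $m_i(y_0)$ are positive, so the Taylor parabola at $y_0$ corresponds to positive $Q$, $T$ and $\lambda$. For this parabola $h-\Pi\simeq-a(y-y_0)^{2i}$ with $a>0$ and $i\ge2$. Adding $\epsilon_2-\epsilon_1(y-y_0)^2$ to $\Pi$, with $0<\epsilon_2\ll\epsilon_1\ll1$, then produces at least four intersections.

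Assume now that Eq.~(\ref{vdw}) holds everywhere and that $E$ is unbounded, so that $h''\to\infty$. From Eq.~(\ref{Tr}),
\begin{equation}
4\pi\frac{\partial T}{\partial r}=y^2\Big[A(y)-\frac1Q\Big],\qquad A=\frac{\lambda+yh'-h}{y^2},\qquad A'=\frac{m_2-2\lambda}{y^3}.
\end{equation}
The function $m_2$ increases strictly from $0$ to $\infty$. Hence there is exactly one critical point for each $l$. The function $A$ diverges at both ends and has a single minimum, equal to $1/Q_c$. For $Q\ge Q_c$ the temperature increases with $r$, and there is no transition.

For $Q<Q_c$, $T(r)$ has one local maximum and one local minimum. Both values are positive, since $4\pi T=r[2\lambda+4(DE-H)]$ at an extremum. Between these two temperatures $F$ has two local minima, a small one ($s$) and a large one ($l$). The difference $F_s-F_l$ has opposite signs at the two ends of this range, and its derivative with respect to $T$ is $S_l-S_s>0$. There is therefore exactly one transition temperature. By Eq.~(\ref{second}), $\Psi$ decreases with $S$, so
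\begin{equation}
\frac{dT_*}{dq}=\frac{\Psi_s-\Psi_l}{S_s-S_l}<0 .
\end{equation}
As $Q\to0$, $T_*\to1/(\pi l)$ by Eq.~(\ref{window}). As $Q\to Q_c$, $T_*$ is squeezed to $T_c$ between the two extremal temperatures.

Causality also restricts the position of the critical point. We have
\begin{align}
\big(24m_2-m_0^2\big)'&=2h'''\,(12y^2-m_0),\\
\Big(8m_2-\frac{9m_1^2}{m_0}\Big)'&=h'''\Big(2y-\frac{3m_1}{m_0}\Big)\Big(4y-\frac{3m_1}{m_0}\Big).
\end{align}
Equations (\ref{causal}) and (\ref{ineq}) give
\begin{equation}
m_0=4E(1+2\sigma)\le12y^2,\qquad \frac{m_1}{m_0}=\frac{2\sigma y}{1+2\sigma}\le\frac{2y}3 . \label{ratio}
\end{equation}
Both differentiated quantities vanish at $y=0$, so they are nonnegative as long as $h'''\ge0$. By Eq.~(\ref{crit}),
\begin{equation}
\frac{Q_c^2}{l^2}=\frac{2m_2}{3m_0^2}\ge\frac1{36},\qquad (\pi lT_c)^2=\frac{3m_1^2}{4m_0m_2}\le\frac23 .
\end{equation}
Equality in either bound forces $\sigma=1$ on $(0,y_c)$, and then everywhere by analyticity.

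\begin{result}
A causal theory has at most three black holes for every $(Q,T,l)$ if and only if Eq.~(\ref{vdw}) holds for all $D$. If in addition $E$ is unbounded, then for each $l$ there is exactly one critical point and one transition line, which each isotherm with $T_c<T<1/(\pi l)$ crosses exactly once. Any critical point such that Eq.~(\ref{vdw}) holds on $(0,y_c)$ satisfies
\begin{equation}
Q_c\ge\frac l6,\qquad T_c\le\frac1{\pi l}\sqrt{\frac23},
\end{equation}
with equality only for Maxwell theory.
\end{result}

We say that a causal theory is of Van der Waals type if Eq.~(\ref{vdw}) holds everywhere and $E$ is unbounded. The ratio $1.22$ found in Ref.~\cite{DSM} is $\sqrt{3/2}$, and it is the smallest ratio of the two end temperatures of the transition line in this class. For Born-Infeld theory, $E=D/\sqrt{1+D^2/b^2}$, Eq.~(\ref{vdw}) holds only for $D\le b$. This is consistent with its additional branch \cite{GMK,DS}, and the bounds still apply to its critical point with $D\le b$.

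We now calculate the critical exponents in an arbitrary causal theory. Call a critical point stable if the critical black hole is the unique minimizer of $F$. The analytic function $T(S,q_c)-T_c$ does not vanish identically, because $T\to\infty$ at large $S$. Minimality then requires
\begin{equation}
T(S,q_c)-T_c=a(S-S_c)^{2k+1}+\dots,\qquad a>0,\quad k\ge1 . \label{order}
\end{equation}
Equivalently, $h'''$ has a zero of order $2k-2$ at $y_c$ and is positive at nearby points. By Eq.~(\ref{crit}), $k=1$ unless $l$ belongs to a countable set.

At the critical point $\Delta=-T_q^2\ne0$, so $(T,\Psi)$ are analytic coordinates near it. Put $T=T_c(1+t)$, $\Psi=\Psi_c(1+\psi)$ and $q=q_c(1+\varrho)$, and define
\begin{equation}
\kappa=-\frac{qT_q}{T}=\frac{rDE}{4\pi T},\qquad p=\frac12+\sigma .
\end{equation}
Equation (\ref{second}) gives $ST_{Sq}=-pT_q$ and $q\Psi=2\kappa(1+2\mu)TS$. Equation (\ref{crit}) gives $\kappa=1/(8\sigma)$ at the critical point. There $(\partial q/\partial T)_\Psi=1/T_q$, and differentiating $(\partial q/\partial\Psi)_T=M_{SS}/\Delta$ yields
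\[
\frac{\partial^2q}{\partial T\,\partial\Psi}=\frac{T_{Sq}}{T_q\Delta}=\frac{p}{ST_q^2}.
\]
On the critical isotherm, $\Psi-\Psi_c\simeq T_q(S-S_c)$ and $q-q_c\simeq-a(S-S_c)^{2k+1}/T_q$. Collecting these facts,
\begin{equation}
\varrho=\varrho_0(t)+Bt\psi-C\psi^{2k+1}+O(t^2\psi,\,t\psi^2,\,\psi^{2k+2}), \label{eos}
\end{equation}
where
\begin{equation}
\varrho_0=-8\sigma t+O(t^2),\qquad B=8\sigma(1+2\sigma)(1+2\mu)>0,\qquad C>0 .
\end{equation}
For $\sigma=1$ and $\mu=0$ we recover the terms $-8t+24t\psi$ of Ref.~\cite{DSM}. The coefficient $B$ can never vanish.

For $t<0$ the isotherm (\ref{eos}) is monotonic. For $t>0$ set $t=\epsilon^{2k}$ and $\psi=\epsilon x$. Then $\varrho-\varrho_0=\epsilon^{2k+1}v(x,\epsilon)$, where $v=Bx-Cx^{2k+1}+O(\epsilon)$ is analytic. The equal area law reads
\begin{equation}
v(x_+,\epsilon)=v(x_-,\epsilon)=z,\qquad \int_{x_-}^{x_+}(v-z)\,dx=0 .
\end{equation}
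At $\epsilon=0$ it is solved by $z=0$ and $x_\pm=\pm x_0$, with $x_0=(B/C)^{1/2k}$. The Jacobian with respect to $(x_+,x_-,z)$ is $-2x_0(2kB)^2\ne0$, so the solution extends analytically in $\epsilon$. These two states are local minima of $F$, by Eq.~(\ref{resp}). They are also the global minima. Indeed, stability confines the minimizers to a neighbourhood of $r_c$, where $h'''\ge0$ allows at most three stationary points. Hence
\begin{equation}
\psi_s-\psi_l\simeq2(B/C)^{1/2k}\,t^{1/2k}\quad\Longrightarrow\quad\beta=\frac1{2k}.
\end{equation}
The slope $\partial\varrho/\partial\psi$ is $Bt$ to leading order at $\psi=0$, $t<0$, and it is $-2kBt$ in the coexisting phases. So $\gamma=1$. Setting $t=0$ in Eq.~(\ref{eos}) gives $\delta=2k+1$.

As for a fluid, we define $\alpha$ by the singular part $t^{2-\alpha}$ of the potential $\mathcal A(T,\Psi)=G-\Psi q$ at $\Psi=\Psi_c$. Since $d\mathcal A=-SdT-q\,d\Psi$, the Maxwell construction changes the analytic branch of $\mathcal A$ by
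\begin{equation}
-q_c\Psi_c\,\epsilon^{2k+2}\int_0^{x_+}(v-z)\,dx=-q_c\Psi_c\,\frac{kBx_0^2}{2k+2}\,t^{1+1/k}\,[1+O(\epsilon)] .
\end{equation}
Thus $C_\Psi=-T\partial_T^2\mathcal A$ has a finite jump for $k=1$, and diverges as $t^{-(1-1/k)}$ on the two-phase side for $k\ge2$. On the one-phase side it stays finite.

\begin{result}
Every stable critical point of a causal theory has
\begin{equation}
(\alpha,\beta,\gamma,\delta)=\Big(1-\frac1k,\ \frac1{2k},\ 1,\ 2k+1\Big)\label{exps}
\end{equation}
for an integer $k\ge1$. In a given theory $k=1$ for all but countably many $l$.
\end{result}

These are the familiar multicritical exponents of Landau theory, and $k=2$ is the tricritical case. It remains to decide whether causality permits $k\ge2$. Choose units in which the field scale of the nonlinearity is $D=1$. For integers $k\ge2$ and $n\ge1$, put $j=2k-2$ and define a theory $H_{k,n}$ by
\begin{equation}
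h'''(y)=24y\,w(y^2),\qquad w(D)=\Big(\frac{1-D^{2n}}{1+24D^{2n}}\Big)^{j},\qquad h(0)=h'(0)=h''(0)=0 . \label{family}
\end{equation}
This $H$ satisfies our regularity assumptions, and $h''=12\int_0^Dw$. Since $h'''\ge0$, we have $m_1>0$, which means $\sigma>0$.

To prove $\sigma<1$, note that $3h'-yh''$ vanishes at $y=0$ and that
\begin{equation}
(3h'-yh'')'=24K(D),\qquad K(D)=\int_0^Dw\,du-Dw(D),\qquad \frac{dK}{dD}=-D\frac{dw}{dD}.
\end{equation}
The function $w$ decreases on $(0,1)$ and then increases to $w_\infty=24^{-j}$. So $K$ first increases from zero and then decreases to $K(\infty)=\int_0^\infty(w-w_\infty)\,dD$. On $(0,1/5)$ we have $w\ge(1-25D^2)^j\ge(1-5D)^j$. On $(1,\infty)$, Bernoulli's inequality gives
\[
w=w_\infty\Big(1-\frac{25}{1+24D^{2n}}\Big)^j\ge w_\infty\Big(1-\frac{2j}{D^2}\Big).
\]
Therefore
\begin{equation}
K(\infty)\ge\frac1{5(j+1)}-\frac{2j+1}{24^{j}}>0\qquad(j\ge2).
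\end{equation}
It follows that $K>0$, and so $0<\sigma<1$ for all $D>0$. Also $12E\ge h''\sim12w_\infty D$, so $E$ is unbounded and the permittivity $D/E$ is bounded. Thus $H_{k,n}$ is of Van der Waals type, and its unique critical point is stable. For $l^2=6/m_2(1)$ this point lies at $y_c=1$, where $h'''$ has a zero of order exactly $2k-2$.

The same theories lead to multiple coexistence. Let $N\ge3$ and $k=N-1$. At the critical point just found,
\[
F=G_c+(r-r_c)^{2N}a(r)
\]
with $a$ smooth and positive for all $r>0$. Take a smooth function $0\le\chi\le1$, compactly supported in $(0,\infty)$ and equal to $1$ near $r_c$, and set
\begin{equation}
F_\epsilon=G_c+a(r)\Big[(1-\chi)(r-r_c)^{2N}+\chi\prod_{i=1}^N(r-r_c-i\epsilon)^2\Big].
\end{equation}
For small $\epsilon>0$ this has exactly $N$ global minima. It is the free energy, at the same $Q$, $T$ and $l$, of the theory $H+\delta H$ with
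\[
\delta H(Q_c/r^2)=-r^{-2}\,\partial_r(F_\epsilon-F).
\]
The perturbation has fixed compact support in $D>0$ and tends to zero with all its derivatives as $\epsilon\to0$. The strict inequalities $0<\sigma<1$ therefore persist. The new theory is smooth, though not analytic. Applying fact (ii) of section II to these functions $H$, we arrive at the following.

\begin{result}
For every $k\ge2$, the exponents (\ref{exps}) occur in a duality invariant theory of Van der Waals type that is causal on all backgrounds. For every $N$, there is a smooth theory, duality invariant and causal on all backgrounds, in which $N$ black hole phases coexist.
\end{result}

\section{Thermodynamic geometry and microscopic structure}

In this section we study the Ruppeiner metric \cite{Rupp} in the form used in Ref.~\cite{DSM},
\begin{equation}
g_{ab}=\frac1T\frac{\partial^2M}{\partial X^a\partial X^b},\qquad X^a=(S,q).
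\end{equation}
We adopt the same sign convention, in which a positive curvature $R$ is read as repulsion. Since $\Delta<0$ whenever $M_{SS}\ge0$, the metric is nondegenerate and Lorentzian on all stable black holes, including the critical ones.

This metric is the Hessian of $-S$ in the coordinates $(M,q)$. The curvature of a two dimensional Hessian metric is \cite{JM}
\begin{equation}
R=\frac1{2(\det g)^2}\det\begin{pmatrix}g_{11}&g_{12}&g_{22}\\ C_{111}&C_{112}&C_{122}\\ C_{112}&C_{122}&C_{222}\end{pmatrix},
\end{equation}
where $C$ is the tensor of third derivatives of the potential. The expression is independent of the basis. Differentiating the identity $S(M(S,q),q)=S$ three times gives, in the coordinates $X^a$,
\[
C_{abc}=\frac{M_{abc}}{T}-\frac{M_{ab}T_c+M_{bc}T_a+M_{ca}T_b}{T^2}.
\]

We use the basis $(S\partial_S,\,q\partial_q)$ and denote by $\hat M$ the components of the derivatives of $M$ divided by $TS$. With $c=ST_S/T$, Eqs.~(\ref{MT}) and (\ref{second}) give
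\begin{gather}
\hat M_{11}=c,\qquad \hat M_{12}=-\kappa,\qquad \hat M_{22}=-\mu\kappa,\notag\\
\hat M_{111}=\tfrac14-c-2\kappa\sigma,\qquad \hat M_{112}=\kappa p,\qquad \hat M_{122}=\tfrac12\kappa(1-\sigma),\qquad \hat M_{222}=\tfrac14\kappa(5\mu-1+\sigma).
\end{gather}
Here $\hat M_{111}$ follows by applying $(S\partial_S)^2-\frac14$ to $T$. The entry $\hat M_{222}$ follows from $SM_{Sqq}+2qM_{qqq}=-\frac52M_{qq}$, which expresses the scaling $U(uS,u^2q)=u^{3/2}U(S,q)$. Now add $3c$ times the first row of the determinant to the second, and subtract $3\kappa$ times the first row from the third. With $\Theta=\kappa(\kappa+\mu c)$, the result is
\begin{equation}
SR=\frac1{2\Theta^2}\det\begin{pmatrix}c&-\kappa&-\mu\kappa\\ \hat M_{111}&\hat M_{112}&\hat M_{122}-2\Theta\\ \hat M_{112}&\hat M_{122}+\Theta&\hat M_{222}\end{pmatrix}. \label{R}
\end{equation}
For Maxwell theory this gives $SR=c+3/2$, that is $R=(1+6r^2/l^2)/(4\pi^2r^3T)$, in agreement with Ref.~\cite{DSM}.

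At a critical point $c=\hat M_{111}=0$ and $\kappa=1/(8\sigma)$, so
\begin{equation}
SR=p\,\big[1-2\sigma(1-\sigma)+4\sigma p\mu\big]\ \ge\ \tfrac12-\sigma^2+2\sigma^3\ \ge\ \tfrac{25}{54}. \label{Rc}
\end{equation}
Since $R$ is analytic near this point and the two phases have the same charge, the gap is
\begin{equation}
R_s-R_l=-\big[(\partial_SR)_c+o(1)\big]\,(S_l-S_s),\qquad S_l-S_s\propto t^{1/2k}. \label{gap}
\end{equation}

For $k\ge2$, both $c$ and $\hat M_{111}$ vanish to second order in $S-S_c$ along $q=q_c$. The equality in Eq.~(\ref{Rc}) and the relation $\kappa\sigma=1/8$ may then be differentiated once. From the definitions, $S\partial_S\kappa=-p\kappa$ at the critical point, so
\[
S\partial_S\sigma=\sigma p,\qquad S\partial_S\mu=\big(\sigma-\tfrac12\big)\mu-\tfrac12(1-\sigma).
\]
Substitution gives
\begin{equation}
S^2(\partial_SR)_c=p\,\big[8\sigma^3-5\sigma^2+\sigma-1+4\sigma p\,(4\sigma-1)\mu\big].
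\end{equation}
Because $\mu\ge0$, this is negative for $\sigma\le1/4$ and positive for $\sigma\ge3/4$.

Both cases occur in the family (\ref{family}). At $y_c=1$, Eq.~(\ref{ratio}) gives
\begin{equation}
\frac{2\sigma}{1+2\sigma}=\frac{\int_0^1\sqrt D\,w\,dD}{\int_0^1w\,dD}.
\end{equation}
For $n=1$ the weight $w$, extended by zero beyond $D=1$, is $(1+24D^2)^{-2}$ times a nonincreasing function. By Chebyshev's integral inequality the ratio is at most
\[
\frac{\int_0^\infty\sqrt D\,(1+24D^2)^{-2}dD}{\int_0^\infty(1+24D^2)^{-2}dD}=96^{-1/4}<\frac13 .
\]
Hence $\sigma<1/4$, and $R_s>R_l$ near the critical point. For $n\to\infty$ at fixed $k$, we have $w\to1$ on $(0,1)$. The ratio tends to $2/3$ and $\sigma\to1$, so $R_s<R_l$ for large $n$. The critical point moves continuously with $l$. These signs therefore persist for nearby values of $l$, where the exponents are those of the Van der Waals fluid.

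Finally, consider the end $Q\to0$ of the transition line, in a theory of Van der Waals type with bounded $D/E$. There $T_*\to1/(\pi l)$ and the large radius tends to $l$. Since $M(S,q)$ is smooth at $q=0$ and $\Delta\ne0$, the curvature $R_l$ stays bounded.

The small black hole lies to the left of $J_Q$, so $r_s=O(Q)$ and $D\to\infty$. As $E/D$ decreases to a positive limit, $H/(DE)\to1/2$. Equation (\ref{MT}) then gives $\kappa\sim1/(4\pi Tr_s)\to\infty$, and Eq.~(\ref{Tr}) gives
\[
c=2\kappa\Big(1-\frac{H}{DE}\Big)+\frac{\lambda r}{4\pi T}-\frac12\sim\kappa .
\]
Moreover $\mu$ is bounded, because $1+2\mu=\Phi/(rE)\le D/E$. All the $\hat M$ are thus $O(\kappa)$, while $\Theta$ is of exact order $\kappa^2$. The determinant in Eq.~(\ref{R}) equals $2c\Theta^2+O(\kappa^4)$, and so $R_s\sim1/(4\pi^2Tr_s^3)$.

\begin{result}
At every stable critical point of a causal theory, $R$ is finite and $R\ge25/(54S_c)$. In a theory of Van der Waals type with bounded permittivity, $R_s-R_l\to+\infty$ at least as fast as $Q^{-3}$ when $Q\to0$ along the transition line. Near the critical point, however, both signs of the gap occur in this class, for every $k\ge1$. When the gap is negative there, it vanishes at an interior point of the first order line.
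\end{result}

The last statement follows by continuity along the line. The large gap observed in Ref.~\cite{DSM} far from criticality thus extends to this whole class. But there are causal theories with a phase diagram of the RN-AdS shape in which the large phase has the larger curvature. If $R$ measures repulsion, an excess of repulsion in the small phase cannot be the general cause of the transition.

\section{Concluding remarks}

We have extended the $Q^2$-$\Psi$ description of charged AdS black holes from Maxwell theory to general causal nonlinear electrodynamics. Causality makes the mass concave in $Q^2$, which explains why this variable gives isotherms with a definite slope. It also forces a first order transition for all $0<Q<l/6$. Among theories of Van der Waals type, RN-AdS has the smallest critical charge and the highest critical temperature. The universality classes are exactly those of Eq.~(\ref{exps}), so $\gamma=1$ is common to all of them while $\alpha$, $\beta$ and $\delta$ are not. The sign of the critical curvature is also universal, but the sign of the gap is not. In duality invariant theories the metric depends on the charges only through $Q^2=Q_e^2+Q_m^2$ \cite{RT2}, so the same statements hold for dyons at fixed charge ratio.

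Our analysis is classical and compares only static, spherically symmetric solutions in four dimensions. The classes with $k\ge2$ require a special constitutive law and a tuned value of $l$, as is usual for multicritical points. The duality invariant completions we use have a Maxwell limit, but they need not be analytic in $(X,Y)$ at zero field. We have not addressed rotation, or whether such constitutive laws arise from a microscopic theory.

\end{document}
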